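\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\ddim}{\delta\text{-}\!\dim}
\newcommand{\dtd}{\delta\text{-}\!\td}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Wr}{\operatorname{Wr}}

\title[Coincidence of dimensions in real closed differential fields]{Coincidence of dimensions in real closed differential fields}
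\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CK=\la\CR,\delta\ra$ be a real closed field with a nonzero derivation and field of constants $C$. We prove that the $\delta$-dimension and the large dimension agree on the sets definable in $\la\CR,C\ra$ whenever $C$ is dense, or $C$ is bounded, or $\delta$ is continuous, or $\CR$ has finite transcendence degree over $C$. No genericity of $\delta$ is assumed. We also show that some hypothesis is needed: there is a countable $\CK$ in which the pair defines, for every $n$, a set of $n$-tuples of large dimension $n$ and $\delta$-dimension $0$. As an application, among the real closed fields $C$ that are countable or have a nonzero topologically nilpotent element, we determine exactly those over which the two dimensions always agree.
\end{abstract}

\maketitle

\section{Introduction}

A real closed field $\CR=\la R,<,+,\cdot\ra$ with a nonzero derivation $\delta$ gives rise to two structures: the differential field $\CK=\la\CR,\delta\ra$, and the pair of real closed fields $\CM=\la\CR,C\ra$, where $C=\ker\delta$. A set $X$ definable in $\CM$ has a dimension coming from each. The \emph{$\delta$-dimension} \cite{bmr} measures differential transcendence, and the \emph{large dimension} \cite{egh,ad} measures transcendence over the constants (see \S\ref{prelim}). One always has $\ddim(X)\le\ldim(X)$.

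\medskip

Eleftheriou, Le\'on S\'anchez and Regnault \cite{elr} proved equality when $\CK$ is a closed ordered differential field (CODF) in the sense of \cite{singer}. Using \cite{ad,adh}, they did the same for transseries and for differentially closed fields. Fornasiero and Terzo \cite{ft} extended their theorem to generic derivations on algebraically bounded structures. In these settings the pair is well understood. In the real closed case it is dense \cite{dense} or tame \cite{ad}. Moreover, both dimensions are dimension functions, and by a theorem of Fornasiero \cite{for} a structure expanding a field has at most one of those. For an arbitrary derivation this information is missing. Every proper pair of real closed fields arises as some $\CM$, and the theory of such pairs is undecidable \cite{baur1}.

\medskip

In this paper we study arbitrary derivations. We write $\td$ for transcendence degree and $\widehat F$ for the completion of an ordered field $F$. We call $F$ \emph{microbial} if $t^n\to0$ for some $t>0$ in $F$. For instance, every ordered field of finite transcendence degree is microbial. Our main result is the following.

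\begin{theorem}\label{main}
Let $\CK=\la\CR,\delta\ra$ be a real closed field with a nonzero derivation and field of constants $C$. Assume one of the following:
\begin{enumerate}
\item $C$ is dense in $R$;
\item $C$ is bounded in $R$;
\item $\delta$ is continuous in the order topology;
\item $\td(R/C)$ is finite;
\item $\td(\widehat C/C)$ is finite, and $\widehat C$ is either microbial or spherically complete for some nontrivial convex valuation.
\end{enumerate}
Then every set $X$ definable in $\CM=\la\CR,C\ra$ satisfies
$$\ldim(X)=\ddim(X).$$
In cases \textup{(2)} and \textup{(3)}, for nonempty $X$, this number is the largest $k$ such that some coordinate projection of $X$ to $R^k$ has nonempty interior.
\end{theorem}

Case (1) contains CODFs. It can also be obtained from \cite{dense} along the lines of \cite{elr}, and we list it for completeness. Case (2) contains transseries, but does not require the pair to be tame. The last three cases allow $C$ to be cofinal and nowhere dense.

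It is natural to ask whether the hypotheses can be dropped altogether. They cannot.

\begin{theorem}\label{counter}
Let $C$ be a non-archimedean real closed field with $\td(\widehat C/C)$ infinite. There are a real closed differential field $\la\CR,\delta\ra$ with field of constants $C$ and $\td(R/C)=\aleph_0$, and a set $A\sub R$ definable in $\la\CR,C\ra$, such that
$$\ldim(A^n)=n\quad\text{and}\quad\ddim(A^n)=0\qquad\text{for all }n\ge1.$$
\end{theorem}

Thus the bounds on transcendence degree in (4) and (5) are optimal. Together, the two theorems give an exact criterion.

\begin{corollary}\label{cor}
Let $C$ be a real closed field that is countable or microbial. The two dimensions agree on the sets definable in $\CM$, for every $\CK$ with field of constants $C$, if and only if $C$ is archimedean or $\td(\widehat C/C)$ is finite. For countable $C$, this happens if and only if $C$ is archimedean.
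\end{corollary}

The constant fields that we leave undecided are the uncountable non-microbial $C$ for which $\td(\widehat C/C)$ is finite and $\widehat C$ is not spherically complete for any nontrivial convex valuation.

\medskip

The proof of Theorem \ref{main} consists in moving a generic point slightly without changing its type in the pair. We use the separated extensions of Baur \cite{baur1,baur2} and Delon \cite{delon}. The idea that they allow back-and-forth arguments in pairs of valued fields goes back to Baur; see also \cite{chy}. In Section \ref{closed} we treat cases (2) and (3), and in Section \ref{cofinal} the other cases. In Section \ref{examples} we prove Theorem \ref{counter} and Corollary \ref{cor}.

\section{Preliminaries}\label{prelim}

All fields have characteristic zero, and definable sets may involve parameters. Intervals are open and nonempty. We keep $\CK$, $C$ and $\CM$ as in the introduction.

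\subsection{Completions}
Every ordered field $F$ is dense in a unique ordered field $\widehat F$ in which all Cauchy nets converge. If $F$ is real closed, so is $\widehat F$ \cite{scott}. The next lemma is classical.

\begin{lemma}\label{norm}
Let $E$ be a complete ordered field, cofinal in an ordered field $F$, and let $x_1,\dots,x_n\in F$ be linearly independent over $E$. There is $\eta>0$ such that $|\sum c_ix_i|\ge\eta\max|c_i|$ for all $c\in E^n$. Hence $c\mapsto\sum c_ix_i$ is a homeomorphism from $E^n$ onto a complete, and so closed, subspace of $F$.
\end{lemma}
\begin{proof}
By induction, the span of any $n-1$ of the $x_i$ is closed. Take $\eta>0$ such that each $x_i$ is at distance at least $\eta$ from the span of the others.
\end{proof}

\subsection{The two dimensions}
Put $S=\widehat R$ and $\kappa=|S|$. Fix an ultrafilter for which all ultrapowers in countable languages are $\kappa^+$-saturated \cite[\S6.1]{ck}, and denote ultrapowers by a star. Write $\dtd$ for differential transcendence degree. For nonempty $X$ definable in $\CM$,
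$$\ldim(X)=\max_{z\in X^*}\td(z/RC^*),\qquad \ddim(X)=\max_{z\in X^*}\dtd(z/R).$$
Both are $-\infty$ for $X=\emptyset$. These are the definitions used in \cite{elr}. As $RC^*$ is differentially algebraic over $R$, we have $\ddim(X)\le\ldim(X)$.

\begin{lemma}\label{generic}
Let $\partial$ be a derivation of an ordered field $F$, and $P\sub F$ a subfield with $\partial P\ne0$. If $B\sub F^*$ and $|B|\le\kappa$, then every interval of $P^*$ contains an element that is differentially transcendental over $B$.
\end{lemma}
\begin{proof}
Take $t\in P$ with $\partial t\neq0$. The Wronskian matrix of $1,t,\dots,t^n$ is invertible, so the tuples $(x,\partial x,\dots,\partial^nx)$ with $x\in\Q[t]$ are Zariski dense in $(F^*)^{n+1}$. Thus no nonzero differential polynomial over $F^*$ vanishes on $P^*$. By saturation, the elements of $P^*$ that are differentially algebraic over $B$ form a proper subfield. A proper subfield contains no interval.
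\end{proof}

We write $A\perp_BA'$ if the fields $AB$ and $A'B$ are algebraically independent over $B$, and $\acl$ for field-theoretic algebraic closure. We use freely the symmetry, transitivity and base monotonicity of $\perp$. Since linear disjointness is a first-order condition, subfields of a field $\Omega$ satisfy:
\begin{enumerate}
\item[(U1)] $A^*\perp_A\Omega$;
\item[(U2)] if $B\sub A\cap A'$ is algebraically closed and $A\perp_BA'$, then $A^*\perp_{B^*}(A')^*$.
\end{enumerate}
We also recall that a subfield stable under a family of derivations is linearly disjoint from the field of their common constants, over the intersection of the two.

\subsection{Notions from valued fields}
For a valuation $v$ with ring $\OO$ and maximal ideal $\mm$, we write $x\preceq y$, $x\prec y$ and $x\asymp y$ for $vx\ge vy$, $vx>vy$ and $vx=vy$. We write $x\sim y$ if $x=y=0$ or $x-y\prec x$. Nonzero elements $y_1,\dots,y_n$ are \emph{valuation independent} over a subfield $E$ if $v(\sum c_iy_i)=\min v(c_iy_i)$ for all $c\in E^n$. They are then a \emph{valuation basis} of their span, and for $c\in E^n$,
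\begin{equation}\label{sum}
c_i'\sim c_i\ \text{ and }\ y_i'\sim y_i\ \text{ for all }i\quad\Longrightarrow\quad\textstyle\sum c_i'y_i'\sim\sum c_iy_i.
\end{equation}
In particular, such $y_i'$ are again valuation independent over $E$. An extension of $E$ is \emph{separated} if each of its finite-dimensional $E$-subspaces has a valuation basis.

\begin{fact}\label{baur}\cite{baur1,baur2}
Every extension of a spherically complete valued field is separated. This includes the case of a trivially valued base field.
\end{fact}

\begin{definition}
Let $A$ be a subring of a valued field $H$. A \emph{perturbation} of $A$ is a ring homomorphism $\sigma:A\to H$ such that $\sigma x\sim x$ for all $x\in A$.
\end{definition}

A perturbation is injective, and its inverse is a perturbation. If the valuation is convex for an ordering, then perturbations preserve signs.

Henselian fields of residue characteristic zero eliminate field quantifiers relative to the leading term structure $H^\times/(1+\mm)$; see \cite{kuhlmann} or \cite[\S4]{flenner}. So a perturbation, together with the identity on leading terms, is an elementary map. This gives the following.

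\begin{fact}\label{rv}
Let $H$ be a real closed field with a convex valuation, and $\sigma:A\to H$ a perturbation.
\begin{enumerate}
\item The map $\sigma$ extends uniquely to a perturbation of the real closure of the fraction field of $A$.
\item For $x\in H$ and polynomials $P_1,\dots,P_m$ in one variable over $A$, there is $x'\in H$ with $P_i^\sigma(x')\sim P_i(x)$ for all $i$.
\end{enumerate}
\end{fact}

\noindent\textbf{Notation.} We equip $S^*$ and its subfields with the valuation whose ring is the convex hull of $R$. It is nontrivial on $R^*$. The condition $x\in\mm$ is the conjunction of the open conditions $|x|<\epsilon$ for $\epsilon\in R^{>0}$, so saturation applies to it. Also by saturation, an intersection of at most $\kappa$ neighbourhoods of a point is a neighbourhood of that point.

\section{Proof of Theorem \ref{main}: bounded constants and continuous derivations}\label{closed}

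If $C$ is bounded, then $R^*$ is separated over $C^*$. For a continuous derivation we obtain valuation bases only after enlarging the constants, and we need a way back to $R^*$. The following definition covers both cases.

\begin{definition}
An \emph{envelope} consists of a real closed extension $H$ of $R^*$, with a convex valuation extending that of $R^*$, and a field $C^*\sub N\sub H$, such that:
\begin{enumerate}
\item $N$ is linearly disjoint from $R^*$ over $C^*$;
\item for each $C^*$-subspace $V\sub R^*$ of finite dimension $n$, there are a valuation basis $y_1,\dots,y_n$ of $NV$ over $N$ and $N$-linear maps $L_1,\dots,L_n:NV\to H$ with
$$L_i(V)\sub R^*\quad\text{and}\quad\big(L_i(y_j)/y_j\big)_{i,j}\in\GL_n(\OO_H).$$
\end{enumerate}
\end{definition}

\begin{proposition}\label{interior}
Suppose there is an envelope. If $X\sub R^k$ is definable in $\CM$ and $\ldim(X)=k$, then $X$ has nonempty interior.
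\end{proposition}
\begin{proof}
For a finite tuple $a$ in $R^*$, let $B_a$ be the set of tuples $a'$ in $H$ such that $P(a')\sim P(a)$ for all polynomials $P$ over $N$. We first show that $B_a$ can be described over $R^*$.

Let $I_a$ be the ideal of $a$ over $C^*$. By linear disjointness it generates the ideal of $a$ over $N$. So each zero $a'$ of $I_a$ gives an $N$-algebra map $\sigma:N[a]\to H$ with $\sigma a=a'$. Fix $d$, let $V$ be the $C^*$-span of the monomials in $a$ of degree at most $d$, and take $y_j,L_i$ as in the definition. Let $B_{a,d}$ be the set of zeros $a'$ of $I_a$ for which $\sigma y_j\sim y_j$ for all $j$. By \eqref{sum}, the sets $B_{a,d}$ decrease with $d$ and have intersection $B_a$.

On $NV$ we can write $\sigma-\mathrm{id}=\sum\mu_iL_i$ with unique $\mu_i\in H$. Since $(L_i(y_j)/y_j)$ is invertible over $\OO_H$, we have $a'\in B_{a,d}$ if and only if all $\mu_i$ lie in $\mm_H$. Now take a basis $M_1(a),\dots,M_n(a)$ of $V$ consisting of monomials. Then
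$$M_j(a')-M_j(a)=\sum_i\mu_iL_i(M_j(a)),$$
and the matrix $(L_i(M_j(a)))$ is invertible with entries in $R^*$. Hence there are polynomials $Q_1,\dots,Q_n$ over $R^*$ such that
\begin{equation}\label{ball}
B_{a,d}=\{a':\ a'\text{ is a zero of }I_a\text{ and }Q_1(a'),\dots,Q_n(a')\in\mm_H\}.
\end{equation}

We claim that the pairs $(a,a')$ of tuples in $R^*$ with $a'\in B_a$ form a back-and-forth system for $\CM^*$. The relation is symmetric. It preserves quantifier-free types, because $C^*\sub N$. Let $(a,a')$ be such a pair and let $x\in R^*$. The set $B_{(a,x),d}$ is defined by finitely many conditions $P(\,\cdot\,)\sim P(a,x)$ with $P$ over $N$. So Fact \ref{rv}, applied to $\sigma:N[a]\to H$, gives $x'\in H$ with $(a',x')\in B_{(a,x),d}$. The theory of real closed fields with a nontrivial convex valuation is model complete \cite{cd}, so by \eqref{ball} we can take $x'\in R^*$. By saturation, one $x'\in R^*$ works for all $d$. This proves the claim.

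Let $X$ be defined over a finite tuple $b$ in $R$, and let $z\in X^*$ be algebraically independent over $RC^*$. For every $z'$, the tuple $(b,z')$ is a zero of $I_{(b,z)}$. By \eqref{ball}, we get $(b,z')\in B_{(b,z)}$ for all $z'$ in a neighbourhood of $z$ in $(R^*)^k$. By the claim, this neighbourhood lies in $X^*$. So $X^*$, and hence $X$, has nonempty interior.
\end{proof}

To build an envelope from a continuous derivation we use results from \cite{book}. A derivation of a valued field is \emph{small} if $\delta\mm\sub\mm$. Then $\delta\OO\sub\OO$ \cite[Lemma 4.4.2]{book}, so the residue field is a differential field. A differential field is \emph{linearly surjective} if every nonzero linear differential operator over it is onto.

\begin{fact}\label{dhens}\cite[\S6.3, Corollaries 6.9.5 and 7.0.2]{book}
Let $K$ be a valued field of residue characteristic zero with a small derivation, and let $\mathbf k$ be a linearly surjective extension of its differential residue field. Then $K$ has a spherically complete extension $H$ with small derivation, the same value group, and residue field $\mathbf k$. Such an $H$ is differential-henselian. In particular, if $\alpha,\beta,\gamma\in\OO_H$ and $\alpha$ or $\beta$ is a unit, then $\alpha\,\delta z+\beta z=\gamma$ has a solution in $\OO_H$.
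\end{fact}

\begin{lemma}\label{envelope}
If $C$ is bounded or $\delta$ is continuous, then there is an envelope.
\end{lemma}
\begin{proof}
If $C$ is bounded, then $C^*$ is trivially valued. Take $H=R^*$ and $N=C^*$. Fact \ref{baur} gives the $y_j$, and we let $L_i$ be the projection onto $C^*y_i$.

Suppose $\delta$ is continuous. Then it is small on $R^*$. The residue field of $R^*$ is real closed, so it extends to a CODF $\mathbf k$, which is linearly surjective by Singer's axioms \cite{singer}. Take $H$ as in Fact \ref{dhens}. It is henselian with real closed residue field and divisible value group, so it is real closed and its valuation is convex. Let $N$ be its field of constants, which is linearly disjoint from $R^*$ over $C^*$. We write $\OO,\mm$ for $\OO_H,\mm_H$, and $y^\dagger=\delta y/y$. If $y\asymp r$ are nonzero, then $y^\dagger-r^\dagger\in\OO$. If $y^\dagger\in\OO$, then $\delta$ maps $y\OO$ into itself and $y\mm$ into itself.

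\smallskip
\noindent\emph{Step 1. For each $x\in H$ there is $e\in N$ with $x-e\preceq\delta x$.}
We may assume $g=\delta x\ne0$. The equation $\delta z+g^\dagger z=1$ has a solution $z\in\OO$ by Fact \ref{dhens}; if $g^\dagger\notin\OO$, first divide it by $g^\dagger$. Take $e=x-gz$.

\smallskip
\noindent\emph{Step 2. $H$ is separated over $N$.}
The element $e$ of Step 1 is a best approximation to $x$ in $N$. Indeed, suppose $e_1\in N$ and $x-e-e_1\prec x-e$. Then $e_1\asymp x-e$ and $x-e-e_1\in e_1\mm$. So $\delta x\prec e_1\asymp x-e$, a contradiction. Now a chain of balls of $N$ has a common point $x$ in $H$, and a best approximation to $x$ in $N$ lies in all of the balls. So $N$ is spherically complete, and Fact \ref{baur} applies.

\smallskip
\noindent\emph{Step 3. If $y_1,\dots,y_p$ are valuation independent over $N$ and all $y_j^\dagger\in\OO$, then the matrix $(\delta^{i-1}y_j/y_j)$ lies in $\GL_p(\OO)$.}
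The entries are in $\OO$, and the determinant is $\Wr(y_1,\dots,y_p)/(y_1\cdots y_p)$, where $\Wr$ is the Wronskian. This is unchanged when all $y_j$ are divided by $y_1$, so assume $y_1=1$. Let $y=\sum_{j\ge2}e_jy_j$ with $e_j\in N$. By Step 1 and valuation independence, $e_jy_j\preceq\delta y$ for each $j\ge2$. It follows that $\delta y_j\asymp y_j$ for $j\geq 2$, and that $\delta y_2,\dots,\delta y_p$ satisfy the hypotheses again. As $\Wr(1,y_2,\dots,y_p)=\Wr(\delta y_2,\dots,\delta y_p)$, we conclude by induction.

\smallskip
\noindent\emph{Step 4. If $y_1,\dots,y_n$ are valuation independent over $N$, there are linear differential operators $L_i$ over $R^*$ with $(L_i(y_j)/y_j)\in\GL_n(\OO)$.}
Together with Step 2, this proves the lemma.

Partition the $y_j$ into blocks according to the class of $y_j^\dagger$ modulo $\OO$. Fix a block, say $y_1,\dots,y_p$, and call the remaining elements $w_1,\dots,w_q$. It suffices to find $L_1,\dots,L_p$ such that $(L_i(y_j)/y_j)_{i,j\le p}\in\GL_p(\OO)$ and $L_i(w_l)\in w_l\mm$ for all $i,l$. Take $r\in R^*$ with $r\asymp y_1$. Dividing all elements by $r$, and conjugating the operators by $r$, we may assume that $y_j^\dagger\in\OO$ for $j\le p$ and that $w_l^\dagger\notin\OO$ for all $l$.

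Take $r_l\in R^*$ with $r_l\asymp w_l$, and put $\phi_l=r_l^\dagger\in R^*$. Then $w_l^\dagger-\phi_l\in\OO$. After reordering, $1\prec\phi_1\preceq\dots\preceq\phi_q$. Set
$$T_l=1-\phi_l^{-1}\delta,\qquad\theta_l=|\phi_l|^{1/2},\qquad J_{l,s}=w_l\theta_l^s\OO\quad(s\in\Z).$$
From $\delta(1/\theta_l)\in\mm$ we get $\theta_l^\dagger\prec\theta_l$. So for $y=w_l\theta_l^sz$ with $z\in\OO$,
$$\delta y-\phi_ly=w_l\theta_l^s\big((w_l^\dagger-\phi_l+s\theta_l^\dagger)z+\delta z\big)\in J_{l,s+1}.$$
Consequently:
\begin{itemize}
\item $T_l$ maps $J_{l,s}$ into $J_{l,s-1}$;
\item $\delta$ and every $T_h$ map $J_{l,s}$ into $J_{l,s+2}$;
\item for $h>l$, $T_h$ maps $J_{l,s}$ into itself.
\end{itemize}
Choose integers $n_l>2(p+n_1+\dots+n_{l-1})$, and let
$$L_i=T_q^{n_q}\cdots T_1^{n_1}\delta^{i-1}\qquad(1\le i\le p).$$
Then $L_i(w_l)\in J_{l,-1}\sub w_l\mm$. For $j\le p$, each $T_l$ induces the identity on $y_j\OO/y_j\mm$. So $L_i(y_j)/y_j\equiv\delta^{i-1}y_j/y_j$ modulo $\mm$, and Step 3 finishes the proof.
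\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in cases \textup{(2)} and \textup{(3)}]
If $\ldim(X)=k$, some coordinate projection of $X$ to $R^k$ has large dimension $k$. By Lemma \ref{envelope} and Proposition \ref{interior}, it has interior. If some coordinate projection of $X$ to $R^m$ has interior, then $m$ applications of Lemma \ref{generic} give $\ddim(X)\ge m$. Since $\ddim(X)\le\ldim(X)$, the three numbers agree.
\end{proof}

\section{Proof of Theorem \ref{main}: cofinal constants}\label{cofinal}

In this section $C$ is cofinal in $R$. Recall that $S=\widehat R$. Let $E$ be the closure of $C$ in $S$, which we identify with $\widehat C$, and let $D=R\cap E$. All these fields are real closed. Two difficulties arise: $D$ may lie strictly between $C$ and $R$, and $R$ need not be independent from $E$ over $D$. The next lemma deals with the second.

\begin{lemma}\label{free}
If $\td(R/D)$ or $\td(E/D)$ is finite, then $R^*\perp_{SD^*}E^*$.
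\end{lemma}
\begin{proof}
We adjoin $\sqrt{-1}$ to all fields and use the symmetry of the statement. So, for this proof only, let $E,F$ be algebraically closed subfields of an algebraically closed field $\Omega$, with $D=E\cap F$ and $\td(E/D)$ finite. We must show $E^*\perp_{\Omega D^*}F^*$. By (U1) for $EF$ we have $E^*\perp_{F^*E}\Omega$, so it suffices to prove
\begin{equation}\label{goal}
E^*\perp_{D^*E}F^*.
\end{equation}
Take an algebraically closed $D\sub F_0\sub F$ with $\td(F_0/D)$ finite and $E\perp_{F_0}F$. By (U2), $E^*\perp_{F_0^*}F^*$. So we may replace $F$ by $F_0$ and assume that $\td(F/D)$ is finite. We may also enlarge $\Omega$ so that $\td(\Omega/D)$ is infinite. Put
$$L_0=E^*\cap\acl(F^*E),\qquad L_1=F^*\cap\acl(E^*F).$$

Let $\Omega_0=\acl(EF)$. Take finitely many derivations $\partial_j$ of $\Omega_0$ with common kernel $E$, and a transcendence basis $b_1,\dots,b_m$ of $F$ over $D$. By the chain rule, $\partial_jF\sub\sum_iF\,\partial_jb_i$. This passes to the ultrapower, so the field $F^*\Omega_0$ is stable under the $\partial_j^*$. It is therefore linearly disjoint from $E^*$ over $E^*\cap F^*\Omega_0\sub L_0$. Hence $E^*\perp_{L_0}F^*$, and symmetrically $E^*\perp_{L_1}F^*$. The latter gives $L_0\sub\acl(L_1E)$, and the former gives $L_1\sub\acl(L_0F)$. Thus
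\begin{equation}\label{same}
\acl(L_0\Omega)=\acl(L_1\Omega).
\end{equation}

We now use an alternating chain, a standard device in stability theory. Let $G_0=E$ and $G_1=F$. For $i\ge1$ choose an automorphism $\tau_i$ of $\Omega$ over $G_i$ such that $G_{i+1}:=\tau_i(G_{i-1})$ satisfies $G_{i+1}\perp_{G_i}E$. Put $L_{i+1}=\tau_i^*(L_{i-1})$. Inductively, $G_i\cap G_{i+1}=D$ and $L_i\sub G_i^*$. The map $\tau_i^*$ fixes $L_i$ pointwise and $\Omega$ setwise. So \eqref{same} gives $\acl(L_i\Omega)=\acl(L_{i+1}\Omega)$ for all $i$, and in particular $L_0\sub\acl(G_i^*\Omega)$.

For $i\geq1$ we have
$$\td(E/G_i)=\td(E/G_iG_{i+1})\le\td(E/G_{i+1})\le\td(E/D).$$
So the middle inequality is an equality for some $i$. For this $i$, the locus over $\acl(G_iG_{i+1})$ of a transcendence basis of $E/D$ is defined over both $G_i$ and $G_{i+1}$, hence over $D$. That is, $E\perp_DG_i$.

By (U1), $E^*\perp_{G_i^*E}\Omega$, so $L_0\sub\acl(G_i^*E)$. By (U2), $E^*\perp_{D^*E}G_i^*$, so $L_0\sub\acl(D^*E)$. Since $D^*E\sub L_0$ and $E^*\perp_{L_0}F^*$, we get \eqref{goal}.
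\end{proof}

\begin{definition}
We say that $S$ is \emph{uniformly separated} over $E$ if for every $n$ there is $\epsilon_n\in S^{>0}$ such that every $n$-dimensional $E$-subspace of $S$ has a basis $y_1,\dots,y_n$ with
$$\Big|\sum c_iy_i\Big|\ge\epsilon_n\max|c_iy_i|\qquad\text{for all }c\in E^n.$$
\end{definition}

The $\epsilon_n$ are units of the valuation ring of $S^*$. So such a basis is valuation independent over $E^*$, and uniform separatedness implies that $S^*$ is separated over $E^*$.

\begin{proposition}\label{frames}
Suppose that $S$ is uniformly separated over $E$, and that $\td(R/D)$ or $\td(E/D)$ is finite. Then $\ldim(X)=\ddim(X)$ for every $X$ definable in $\CM$.
\end{proposition}
\begin{proof}
Put $P_0=\Q$, $P_1=C^*$, $P_2=D^*$, $P_3=E^*$ and $P_4=R^*$. A \emph{frame} is a tuple $a=(a_1,a_2,a_3,a_4)$, where $a_j$ is a family of at most $\kappa$ elements of $P_j$, algebraically independent over $SP_{j-1}$. The whole of $a$ is then algebraically independent over $S$. Taking real closures in $S^*$, set
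$$E_a=E(a_1,a_2,a_3)^{\mathrm{rc}},\qquad R_a=R(a_1,a_2,a_4)^{\mathrm{rc}},\qquad A_a=E_a[S,a_4].$$
Call $a$ \emph{closed} if every finite subset of the ring $A_a$ lies in the $E_a$-span of a finite subset of $A_a$ that is valuation independent over $E^*$. Enlarging $a_1,a_2,a_3$ preserves closedness, since the new ring is spanned by the old one over the new field $E_a$.

A pair $(a,a')$ of frames with the same index sets is \emph{linked} if $a$ is closed and $a\mapsto a'$ defines a perturbation $\sigma$ of $S[a]$ fixing $S$. We extend $\sigma$ to the real closure by Fact \ref{rv}. It maps $E_a,R_a,A_a$ onto $E_{a'},R_{a'},A_{a'}$. By \eqref{sum}, $a'$ is closed, so the relation is symmetric. The pair of empty frames is linked, by uniform separatedness. The union of a chain of linked pairs is linked, provided it has size at most $\kappa$.

Since $(a_2,a_4)$ is algebraically independent over $SC^*$, and $C^*\perp_CR$, we have $R_a\cap C^*=C(a_1)^{\mathrm{rc}}$. Hence $\sigma:R_a\to R_{a'}$ is an isomorphism of substructures of $\CM^*$. We show that these maps form a back-and-forth system. We use the following consequence of Fact \ref{rv} and saturation, where $F$ is $E$ or $S$.
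\begin{enumerate}
\item[($*$)] Let $\rho:A\to F^*$ be a perturbation of a ring $A\sub F^*$ of size at most $\kappa$, and let $x\in F^*$ be transcendental over $A$. Then for all $x'$ in some interval of $F^*$, the map $\rho$ extends to a perturbation of $A[x]$ sending $x$ to $x'$.
\end{enumerate}
Let $(a,a')$ be linked.

\smallskip
\noindent\emph{Step 1. If $j\le3$ and $x\in P_j$ is transcendental over $SP_{j-1}(a_j)$, then the pair can be extended by adding $x$ to $a_j$.}
Apply ($*$) with $F=E$ to $\sigma|_{E_a}$. As $C^*$ is dense in $E^*$, the resulting interval contains an interval $I$ of $P_j$. We choose $x'\in I$ transcendental over $SP_{j-1}(a_j')$, as follows.
\begin{itemize}
\item If $j=1$, use $|I|>\kappa$.
\item If $j=2$, then $D\ne C$. By Lemma \ref{generic}, take $x'$ differentially transcendental over $R(a_2',a_4')$. It is transcendental over $RC^*(a_2')$, and hence over $SC^*(a_2')$, since $R^*\perp_RS$.
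\item If $j=3$, then $E\ne D$. Apply Lemma \ref{generic} with $B=S(a_3')$ to a derivation of $S$ that vanishes on $D$ but not on $E$.
\end{itemize}
By closedness, every element of $A_a[x]$ has the form $\sum Q_i(x)y_i$, where the $Q_i$ are polynomials over $E_a$ and the $y_i\in A_a$ are valuation independent over $E^*$. By \eqref{sum}, $\sum Q_i^\sigma(x')\sigma(y_i)\sim\sum Q_i(x)y_i$. So the extended pair is linked.

\smallskip
\noindent\emph{Step 2. If $Z\sub E^*$ and $|Z|\le\kappa$, the pair can be extended, keeping $a_4$, so that $Z\sub E_a$. If $Z\sub D^*$, we can make $Z$ algebraic over $S(a_1,a_2)$.}
Iterating Step 1, enlarge $a_3$ until $Z$ is algebraic over $SD^*(a_3)$. Then $Z$ is algebraic over $S(Z_2,a_3)$ for some $Z_2\sub D^*$ of size at most $\kappa$; if $Z\sub D^*$, take $Z_2=Z$. In the same way enlarge $a_2$, and then $a_1$, until $Z_2$ is algebraic over $S(a_1,a_2)$. Since $E^*\perp_ES$, we get $Z\sub E_a$.

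\smallskip
\noindent\emph{Step 3. If $x\in R^*$, the pair can be extended so that $x\in R_a$.}
If $x$ is algebraic over $SD^*(a_4)$, Step 2 makes it algebraic over $S(a_1,a_2,a_4)$. Then $x\in R_a$, since $R^*\perp_RS$.

Otherwise $(a_4,x)$ is algebraically independent over $SE^*$, by Lemma \ref{free}. For each finite $Y\sub S[a_4,x]$, choose a valuation basis of the $E^*$-span of $Y$. By Step 2, we may assume that $E_a$ contains coefficients expressing each such basis in terms of $Y$, and $Y$ in terms of the basis. Adding $x$ to $a_4$ now gives a closed frame $b$.

Apply ($*$) with $F=S$ to $\sigma|_{A_a}$. As $R^*$ is dense in $S^*$, Lemma \ref{generic} gives $x'\in R^*$, differentially transcendental over $R(a_2',a_4')$, such that $\sigma$ extends to a perturbation of $A_b$ with $\sigma x=x'$. It remains to check that adding $x'$ to $a_4'$ gives a frame. By closedness of $b$ and \eqref{sum}, every finite subset of $\sigma(A_b)$ lies in the $E_{a'}$-span of a set that is linearly independent over $E^*$. So $\sigma(A_b)$ is linearly disjoint from $E^*$ over $E_{a'}$. The tuple $(a_4',x')$ is algebraically independent over $SE_{a'}$, because $\sigma$ is injective. Hence it is algebraically independent over $SE^*$, as required.

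\smallskip

Thus the maps $\sigma:R_a\to R_{a'}$ are elementary in $\CM^*$. Let $k=\ldim(X)$, and take $z\in X^*$ with $\td(z/RC^*)=k$. Starting from the empty pair, Step 3 gives a linked pair with $z$ in $R_a$. By our choices of $x'$, the family $(a_2',a_4')$ is differentially independent over $R$. The tuple $z'=\sigma z$ has the same type over $R$ in $\CM^*$ as $z$. So $z'\in X^*$ and $\td(z'/RC^*)=k$. Take a finite subtuple $y$ of $(a_2',a_4')$, of length $m$, such that $z'$ is algebraic over $RC^*(y)$. Then $\td(y/RC^*(z'))=m-k$, and so
$$m=\dtd(y/R)\le\dtd(z'/R)+m-k.$$
Therefore $\ddim(X)\ge k$.
\end{proof}

\begin{lemma}\label{uniform}
In cases \textup{(1)}, \textup{(4)} and \textup{(5)} of Theorem \ref{main}, $S$ is uniformly separated over $E$.
\end{lemma}
\begin{proof}
In case (1), $S=E$. If $S$ is separated over $E$ for some nontrivial convex valuation, then any positive element of the maximal ideal serves as $\epsilon_n$. By Fact \ref{baur}, this settles the spherically complete case of (5).

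Suppose $E$ is microbial, with $t>0$ and $t^n\to0$. Let $W\sub S$ be a finite-dimensional $E$-subspace and $x\in S\setminus W$. By Lemma \ref{norm}, there is a largest $m\in\Z$ such that $|x-y|\le t^m$ for some $y\in W$. Replace $x$ by this $x-y$. Then $|y+cx|\ge t|cx|$ for all $y\in W$ and $c\in E$, and hence also $|y+cx|\ge(t/2)|y|$. By induction on the dimension, $\epsilon_n=(t/2)^n$ works.

It remains to treat case (4) when $E$ is not microbial, and hence not archimedean. The field $RE$ has finite transcendence degree over $E$. Take a longest tuple $s$ in $RE$ for which there is a nontrivial convex valuation $w$ on $S$ such that $s$ lies in $\OO_w$ and has algebraically independent residues over the residue field of $E$. Fix such a $w$, and put $F=E(s)^{\mathrm{rc}}$.

We claim that $F$ is dense in $S$. Let $x\in R$ and $\epsilon\in R^{>0}$. Take $r\in E$ larger than $|x|$, $1/\epsilon$ and all of $\OO_w$. As $E$ is not microbial, the convex hull of $\Z[r]$ is the ring of a nontrivial coarsening $w'$ of $w$. The residues of $s$ remain independent for $w'$. By maximality of $s$, the $w'$-residue of $x$ is algebraic over the $w'$-residue field of $F$. That field is real closed, so it contains the residue of $x$. Hence $|x-y|<\epsilon$ for some $y\in F$.

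Next, $F$ is separated over $E$ for $w$. This is a case of Delon's criterion \cite{delon}; here is a direct argument. By induction on the dimension, it suffices to show that for $x\in F$ and valuation independent $y_1,\dots,y_k\in F$, the value $w(x-\sum c_iy_i)$ attains a maximum as $c$ ranges over $E^k$. As $wF=wE$, we may assume that the $y_i$ are units. Let $G$ be the algebraic closure of $E(s^1,\dots,s^k)$, where the $s^j$ are independent copies of $s$, with an extension of the Gauss valuation. Take valued field embeddings $\tau_j:F\to G$ over $E$ with $\tau_js=s^j$. The residue fields of the $\tau_jF$ are algebraically independent regular extensions of the residue field of $E$, so they are linearly disjoint over it. It follows that $\det(\tau_jy_i)$ is a unit. Take $u\in G^k$ with $\tau_jx=\sum_iu_i\tau_jy_i$ for all $j$. Then
$$w\Big(x-\sum c_iy_i\Big)=\min_iw(u_i-c_i)\qquad\text{for all }c\in E^k.$$
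So it suffices that each $u_i$ has a best approximation in $E$. If not, $u_i$ is a pseudolimit of a divergent pseudo-Cauchy sequence in $E$. This sequence is of transcendental type, since $E$ is henselian of residue characteristic zero. So $E(u_i)$ is an immediate transcendental extension of $E$. This is impossible, as $G/E$ has the same finite transcendence degree as its residue field extension.

Finally, let $x_1,\dots,x_n\in S$ be linearly independent over $E$, and take $\eta$ as in Lemma \ref{norm}. Choose $x_i'\in F$ with $w(x_i'-x_i)>w(\eta)$. The $E$-linear map $x_i\mapsto x_i'$ preserves $w$, so the span of the $x_i$ has a valuation basis. Thus $S$ is separated over $E$ for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in cases \textup{(1)}, \textup{(4)} and \textup{(5)}]
By case (2), we may assume that $C$ is cofinal in $R$. In cases (1) and (4), $\td(R/D)$ is finite, and in case (5), $\td(E/D)$ is finite. Now apply Lemma \ref{uniform} and Proposition \ref{frames}.
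\end{proof}

\section{Examples of large sets of $\delta$-dimension zero}\label{examples}

Let $C$ be a non-archimedean real closed field, put $E=\widehat C$, and assume that $\td(E/C)$ is infinite. We build a pair $\la\CR,C\ra$ that defines an infinite set algebraically independent over $C$. The derivation can then be prescribed freely on this set.

Let $b$ realise the cut of $E$ just above $\Z$, and let $F=E(b)^{\mathrm{rc}}$. The convex hull of $\Z[b]$ gives a valuation on $F$. It is nontrivial on $E$, and the residue of $b$ is transcendental over the archimedean residue field of $E$. So $E$ and $F$ have the same value group, and $E$ is cofinal in $F$.

Fix a transcendence basis $\mathcal B$ of $E$ over $C$, and distinct $u_1,w_1,u_2,w_2,\dots\in\mathcal B$. Put
$$f(p,q)=p+qb+pqb^2,\qquad a_i=f(u_i,w_i),\qquad R=C(b,a_1,a_2,\dots)^{\mathrm{rc}}\sub F.$$
Since $u_i\in C(b,a_i,w_i)$, the elements $b,a_1,a_2,\dots$ are algebraically independent over $C$.

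\begin{proposition}\label{basis}
The set $A=\{a_i:i\ge1\}$ is definable in $\la\CR,C\ra$. Namely, $A=Y\setminus f(C^2)$, where $Y$ is the closure of $f(C^2)$ in $R$.
\end{proposition}
\begin{proof}
By Lemma \ref{norm} applied to $1,b,b^2$, the closure of $f(C^2)$ in $F$ is $f(E^2)$. As $R$ is cofinal in $F$, we get $Y=R\cap f(E^2)$. Since $f$ is injective on $E^2$, we have $A\sub Y\setminus f(C^2)$.

Conversely, let $x=f(p,q)\in R$ with $p,q\in E$ not both in $C$. For $s\in\mathcal B$, let $\partial_s$ be the corresponding partial derivative on $F$, which vanishes on $C(b)$. It maps $E$ into $E$, and
\begin{equation}\label{coeff}
\partial_sx=\partial_sp+(\partial_sq)\,b+(q\,\partial_sp+p\,\partial_sq)\,b^2.
\end{equation}
So $\partial_sx\ne0$ for some $s$. As $x\in R$, this $s$ is $u_i$ or $w_i$ for some $i$. Write $u=u_i$ and $w=w_i$. The derivation $(b+ub^2)\partial_u-(1+wb^2)\partial_w$ vanishes on $C(b)$ and on every $a_j$, and hence on $R$. So in the polynomial ring $E[b]$,
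$$(b+ub^2)\,\partial_ux=(1+wb^2)\,\partial_wx.$$
The quadratics $b+ub^2$ and $1+wb^2$ are coprime, since $w\ne-u^2$. By \eqref{coeff}, $\partial_ux$ and $\partial_wx$ have degree at most $2$. Hence there is a nonzero $\lambda\in E$ with
$$\partial_ux=\lambda(1+wb^2),\qquad\partial_wx=\lambda(b+ub^2).$$
Comparing coefficients with \eqref{coeff}, the first equation gives $q=w$ and the second gives $p=u$. Thus $x=a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $c_0,c_1,\dots\in C$ linearly independent over $\Q$, such as the powers of an infinite element. Let $\delta$ be the derivation of $R$ with
$$\delta C=0,\qquad\delta b=c_0b,\qquad\delta a_i=c_ia_i.$$
The monomials in $b,a_1,a_2,\dots$ are eigenvectors of $\delta$ with distinct eigenvalues. Suppose $\delta(P/Q)=0$, where $P,Q\in C[b,a_1,a_2,\dots]$ are nonzero and coprime. Then $P$ divides $\delta P$. As $\delta$ does not raise degrees, $\delta P=cP$ and $\delta Q=cQ$ for some $c\in C$. So $P$ and $Q$ are scalar multiples of one monomial, and $P/Q\in C$. The constants of $R$ are therefore algebraic over $C$, and so $\ker\delta=C$.

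Every $x\in A$ satisfies $x\,\delta^2x=(\delta x)^2$, so $\ddim(A^n)=0$. On the other hand, $A$ is infinite and algebraically independent over $C$. So $A^*$ has more than $|R|$ elements and is algebraically independent over $C^*$. It therefore contains $n$ elements that are algebraically independent over $RC^*$, and $\ldim(A^n)=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose $C$ is archimedean. Then either $C$ is bounded in $R$, or $R$ is archimedean and $C$ is dense in it. So Theorem \ref{main} applies.

Suppose $C$ is not archimedean. If $\td(\widehat C/C)$ is infinite, Theorem \ref{counter} applies. This is always so when $C$ is countable. Indeed, take positive $\epsilon_n\to0$ in $C$ with $\epsilon_{n+1}<\epsilon_n/3$; the subseries of $\sum\epsilon_n$ give uncountably many elements of $\widehat C$. Finally, if $C$ is microbial and $\td(\widehat C/C)$ is finite, then case (5) of Theorem \ref{main} applies.
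\end{proof}

\end{document}
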